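\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ground State Energy Near Onset of Convection Rolls in an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The minimum of the Swift-Hohenberg Lyapunov functional in a large annulus is determined up to constant factors, for every ratio of the radii $r_1<r_2$ and with no assumption about the pattern. Near onset, and apart from a bulk correction of order $\epsilon^3$ per unit area, the minimum exceeds the energy of ideal rolls by an amount of order $\epsilon^{3/2}(r_2^2-r_1^2)^{1/2}+\epsilon^{7/4}r_2$. This value is attained by stripe domains separated by radial grain boundaries, the pattern found numerically by Sensoy and Greenside [Phys.\ Rev.\ E {\bf 64}, 046204 (2001)], and also by a spiral without defects. Both states improve on the straight rolls and the dislocation array proposed by Cross, by a factor that diverges at onset, throughout the range $\epsilon^{1/2}\ll(r_2-r_1)/r_1\ll1$. The crossover predicted between Cross's two textures lies inside this range and is therefore not a transition of the ground state.
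\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

How the shape of a container selects a pattern is one of the oldest questions about nonequilibrium media~\cite{CH}. Close to the onset of convection it becomes a question about energy, since stationary patterns can be ranked by a Lyapunov functional $\mathcal L$. The difficulty is that a calculation or a simulation ranks only the patterns that happen to be tried. In this paper we bound the energy of \emph{all} patterns of the Swift-Hohenberg equation~\cite{SH} in an annulus, and we exhibit patterns that meet the bound up to a constant factor.

The energetic approach is due to Cross~\cite{Cross}, who divided $\mathcal L$ into bulk, surface and defect parts. Let $\epsilon$ be the reduced Rayleigh number and $W=r_2-r_1$ the width of the annulus. Straight rolls meet the walls obliquely, at a cost of order $\epsilon^{3/2}r_2$. Radial rolls lower the surface cost to $\epsilon^{7/4}r_2$, but they need about $W$ dislocations, each of energy $\epsilon^{5/4}$, to keep their wave number near the critical value. This comparison gives Cross's criterion that the dislocations are preferred when
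\begin{equation}
\label{cross}
W/r_1\lesssim\epsilon^{1/4}.
\end{equation}

Sensoy and Greenside~\cite{SG} tested the criterion by simulation. They found dislocations in a narrow annulus, but in wider cells a third state appeared, made of stripe domains separated by radial grain boundaries. They left the global minimizer undetermined and conjectured that it is a highly symmetric arrangement of defects. Related competitions among dislocations, walls and tilted layers have since been studied in confined smectics~\cite{Wittmann,Blanc}. Rigorous results on wall and defect energies are known for phase and director models of the Cross-Newell, smectic and Aviles-Giga types~\cite{EV,NY,GMPS}. Those models take a local stripe structure as given. We know of no earlier lower bound that resolves the surface and defect energies of the Swift-Hohenberg functional in a curved cell.

We prove that in Cross's regime $\epsilon^{1/2}W\gtrsim1$ the minimum in an annulus $\Omega$ obeys
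\begin{equation}
\label{law}
\min\mathcal L+\tfrac13\epsilon^2|\Omega|\;\asymp\;
\epsilon^{3/2}\,(r_2^2-r_1^2)^{1/2}+\epsilon^{7/4}\,r_2 ,
\end{equation}
up to a bulk term $O(\epsilon^3|\Omega|)$. In a thin annulus the first term is the geometric mean $\epsilon^{3/2}(r_2W)^{1/2}$, which belongs to neither of Cross's textures. It is the energy of about $(r_2/W)^{1/2}$ equally spaced radial grain boundaries. The state of Ref.~\cite{SG} is thus optimal in order of magnitude.

The paper is arranged as follows. In Section~\ref{methods}, we derive three estimates: a nonnegative energy density, the cost of a wall, and the cost of the curvature of a wall. In Section~\ref{results}, we state the scaling law precisely, prove its two halves, and compare it with Refs.~\cite{Cross,SG}. Section~\ref{conclusions} summarizes what has been shown and what remains open.

\section{Methods}
\label{methods}

\subsection{The Model}

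Let $H=\nabla^2+1$. We consider $\partial_t\psi=(\epsilon-H^2)\psi-\psi^3$ on $\Omega=\{r_1<r<r_2\}$, with $\psi=\partial_r\psi=0$ at the walls. The value $r_1=0$ denotes a disc. The Lyapunov functional is
\begin{equation}
\mathcal L[\psi]=\int_\Omega\left[(H\psi)^2-\epsilon\psi^2+\tfrac12\psi^4\right],
\qquad \psi\in H^2_0(\Omega).
\end{equation}
(The quartic coefficient is printed as $\epsilon/2$ in the preprint of Ref.~\cite{SG}. The equation is a gradient flow for the value $1/2$.) We put
\[
\delta=\epsilon^{1/2},\qquad \ell=(r_2^2-r_1^2)^{1/2},\qquad R=r_2+1,\qquad \psi=(4\epsilon/3)^{1/2}u .
\]
Then $|\Omega|=\pi\ell^2$ and $\mathcal L+\epsilon^2|\Omega|/3=(4\epsilon^2/3)F[u]$, where
\begin{equation}
F[u]=\int_\Omega\left[\delta^{-2}(Hu)^2-u^2+\tfrac23u^4+\tfrac14\right].
\end{equation}
The integrand has zero mean for the ideal rolls $u=\cos x$. Throughout, $W\ge20$ and $\delta$ is small. We write $A\lesssim B$ when $A\le CB$ with an absolute constant $C$, and $A\asymp B$ when also $B\lesssim A$.

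\subsection{A Nonnegative Energy Density}

Let $u_0$ minimize $F$, extend it by zero, and put $f_0=Hu_0$. We test the equation $H^2u_0=\delta^2(u_0-4u_0^3/3)$ against $\zeta^2u_0$, where $\zeta=\exp[-\delta(1+|\mathbf x-\mathbf x_0|^2)^{1/2}]$. The first two derivatives of $\zeta$ are $O(\delta\zeta)$, and $\int\zeta^2|\nabla u_0|^2\lesssim\int\zeta^2(u_0^2+f_0^2)$. Young's inequality therefore gives, for every $\mathbf x_0$,
\begin{equation}
\label{apriori}
\int\zeta^2\left(\delta^{-2}f_0^2+u_0^4\right)\lesssim\int\zeta^2\lesssim\delta^{-2}.
\end{equation}
Let $\nu(\mathbf x)$ be the $L^2$ norm of $f_0$ on the disc of radius 2 about $\mathbf x$. Then $\nu\lesssim1$ and $\int\nu^2=4\pi\|f_0\|^2$.

We smooth $u_0$ by setting $u=\varphi*u_0$, where $\varphi$ is a radial bump in the unit disc with $\int\varphi J_0(r)=1$. Then $u_0-u=\Gamma*f_0$, where $\Gamma=G-G*\varphi$ and $G=Y_0(r)/4$ is a fundamental solution of $H$. By the mean value property, $\Gamma$ vanishes outside the unit disc. Also $\Gamma\in L^2$ and $\nabla\Gamma\in L^1$. With $f=Hu$ and $\rho=u^2+|\nabla u|^2$, it follows for $j\le4$ that
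\begin{equation}
\label{smooth}
|u-u_0|+|\nabla^jf|\lesssim\nu,\qquad
|\nabla^ju|\lesssim\delta^{-1/2},\qquad
\int_{\mathbb R^2\setminus\Omega}\rho\lesssim\|f_0\|^2 .
\end{equation}
The field $u$ vanishes outside the unit neighborhood $\Omega^+$ of $\Omega$, and $|\Omega^+|\lesssim\ell^2$.

Let $U$ be the Hessian of $u$. Direct differentiation gives
\[
\nabla^2\rho=-4\det U+2\nabla\cdot(f\nabla u),\qquad
\nabla u\cdot({\rm cof}\,U)\nabla u=f|\nabla u|^2-\tfrac12\nabla u\cdot\nabla\rho .
\]
We multiply the first identity by $\rho$ and integrate, using $\int|\nabla u|^2\det U=0$ and $\int u^2\det U=-\int u\,\nabla u\cdot({\rm cof}\,U)\nabla u$. The result is
\[
\int\nabla(u^2)\cdot\nabla\rho=\int\left(|\nabla\rho-f\nabla u|^2+4uf|\nabla u|^2-f^2|\nabla u|^2\right).
\]
The relations $\rho=2u^2+\frac12\nabla^2u^2-uf$ and $3\int u^2|\nabla u|^2=\int(u^4-u^3f)$ give
\[
\int\left(\tfrac23u^4-u^2\right)=\int\left[\tfrac14\rho^2-\tfrac12\rho+\tfrac18\nabla(u^2)\cdot\nabla\rho+f\left(\tfrac16u^3+\tfrac14\rho u-\tfrac12u\right)\right].
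\]
Combining these, and replacing $u$ by $u_0$ on the left with the help of Eq.~(\ref{smooth}), we find
\[
F[u_0]\ge\delta^{-2}\|f_0\|^2+\tfrac14\int_\Omega(\rho-1)^2-C\|f_0\|^2-C\int_{\Omega^+}\nu(1+\rho)^{3/2}.
\]
The last term is at most $\frac14\delta^{-2}\|f_0\|^2+C\delta^2\int_{\Omega^+}(1+\rho)^3$. Since $\rho\lesssim\delta^{-1}$, we have $\delta^2(1+\rho)^3\lesssim\delta^2+\delta(\rho-1)_+^2$, and outside $\Omega$ we have $\delta(\rho-1)_+^2\lesssim\rho$. Hence
\begin{equation}
\label{coercive0}
\delta^{-2}\|f_0\|^2+\int_\Omega(\rho-1)^2+\int_{\mathbb R^2}(\rho-1)_+^2\lesssim F[u_0]+C\delta^2\ell^2 .
\end{equation}

We now define the roll intensity $I[u]=2(1+\frac14\nabla^2)u^2=\rho+uf$ and the density
\begin{equation}
\label{edef}
e=\delta^{-2}\sum_{j\le4}|\nabla^jHu|^2+\Big(\sum_{j\le4}|\nabla^ju|-C_0\Big)_+^4+(I[u]-1)^2\,\mathbf 1_\Omega .
\end{equation}
The derivatives of $u$ at a point are bounded by the $L^2$ norm of $u_0$ on a unit disc. This is $\lesssim1+\|(\rho-1)_+\|^{1/2}$, with the $L^2$ norm taken on the same disc. For a suitable absolute constant $C_0$, Eqs.~(\ref{smooth}) and~(\ref{coercive0}) therefore yield
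\begin{equation}
\label{coercive}
\int e\lesssim F[u_0]+C\delta^2\ell^2 .
\end{equation}

\subsection{The Cost of a Wall}

Let $U\in H^2(\mathbb R^2)$ now be any function that vanishes for $r>R$, and let $b\le R/2$. We use a weighted estimate of Carleman type. With $s=\ln(r/R)$, $n=R/b$ and $V=e^{ns}U$,
\[
e^{ns}r^2HU=(\partial_s-n)^2V+\partial_\theta^2V+r^2V .
\]
Multiplying by $-V_s$ and integrating over $ds\,d\theta$ turns the right side into $\int(2nV_s^2+r^2V^2)$. Hence $\|V_s\|_{L^2(ds\,d\theta)}\le b\|HU\|/2$. Because $V=0$ at $s=0$, Poincar\'e's inequality on $-2/n<s<0$ gives
\begin{equation}
\label{carleman}
\int_{R-b<r<R}\left[b^{-2}U^2+(\partial_rU)^2\right]\lesssim b^2\|HU\|^2 .
\end{equation}

Take $U=u$ and $b=\frac12\min(W,\delta^{-1/2})$. Let $0\le\zeta\le1$ be a radial cutoff supported in $R-b<r<r_2$, with bounded derivatives and $\int\zeta\gtrsim Rb$. By Eq.~(\ref{carleman}),
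\[
\int\zeta I=2\int u^2\left(1+\tfrac14\nabla^2\right)\zeta\lesssim b^4\delta^2\int e\le\int e .
\]
Since $1\le2I+(I-1)^2$, we conclude that
\begin{equation}
\label{wall}
\int e\gtrsim R\min(W,\delta^{-1/2}).
\end{equation}

\subsection{The Cost of Curvature}

The normals to rolls of constant wave number are straight lines, and straight lines cannot stay tangent to a circle. The following estimate turns this remark into a bound on the energy of a thin cap along the outer wall. Take Cartesian coordinates $(x,y)$ with origin on the circle $r=R$ and with $y$ pointing to its center. For $\alpha>0$ put
\[
X=\frac{x}{\alpha R},\qquad Y=\frac{y}{\alpha^2R},\qquad h=\frac1{\delta\alpha R},\qquad \mathcal B=\{|X|<2,\ |Y|<2\}.
\]

\medskip
\noindent{\bf Cap estimate.} {\it There is an absolute constant $\eta>0$ with the following property. Let $u$ be any smooth function that vanishes for $r>R$, and define $e$ by Eq.~(\ref{edef}). If $2\alpha^2R\le W$, if $\alpha$, $\delta/\alpha^2$ and $h$ are at most $\eta$, and if $\delta^2\le\eta h$, then}
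\begin{equation}
\label{cap}
\int_{\mathcal B}e\,dx\,dy\ge\eta\,\alpha^2R/\delta .
\end{equation}

The proof extracts a roll slope $v$ from $u$ and shows that it nearly solves Burgers' equation. Steps 4 and 6 use the entropy method of Refs.~\cite{JK,DKMO}. The entropy that we use, and the sign of the Jacobian of its increments, are those found for line fields by Goldman, Merlet, Pegon and Serfaty~\cite{GMPS}. Step 2 rests on the classical fact that a nonzero sum of two unit vectors in the plane determines them~\cite{Fefferman}.

Suppose that the estimate is false, so that there is a sequence of counterexamples with $\eta\to0$. In the rest of this subsection, integrals are taken with respect to $dX\,dY$, so that $\int_{\mathcal B}e<\eta h$. The symbol $\nabla$ still refers to $(x,y)$, and we note that
\[
\partial_x=\delta h\,\partial_X,\qquad \alpha\partial_y=\delta h\,\partial_Y .
\]
The circle is the graph $Y=\gamma(X)$, where $\gamma\ge X^2/2$ and $\gamma\to X^2/2$ smoothly. We set
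\[
d=Y-\gamma(X),\qquad \sigma=h\eta^{-1/2},\qquad \mathcal G=h\eta^{1/2},
\]
so that $h\ll\sigma\to0$.

\medskip
\noindent{\it Step 1. Filter and cutoff.}
Let $D=\alpha^{-1}\partial_y$ and
\[
w_0=\int_0^\infty {\rm e}^{-s}u(x,y-s/\alpha)\,ds,\qquad
\bar e=\delta^2+e+\int_0^\infty {\rm e}^{-s}e(x,y-s/\alpha)\,ds .
\]
Then $(1+D)w_0=u$, the field $w_0$ vanishes for $d<0$, and $\int_{\mathcal B}\bar e\lesssim\eta h$. By Jensen's inequality, for $j\le4$,
\begin{equation}
\label{w0}
|\nabla^jw_0|+|\nabla^jDw_0|\lesssim1+\bar e^{1/4},\qquad
|\nabla^jHw_0|+|\nabla^jDHw_0|\lesssim\delta\,\bar e^{1/2}.
\end{equation}

Tile the $(X,Y)$ plane by square cells of side $h$. Call a cell in $\mathcal B$ bad if the mean of $\bar e$ over it exceeds 1. Let $\zeta=\zeta_1\zeta_2\zeta_3$ be a product of three smooth cutoffs:
\begin{itemize}
\item $\zeta_1$ vanishes on the bad cells and equals 1 farther than $h$ from them;
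\item $\zeta_2$ vanishes for $d<\sigma$ and equals 1 for $d>2\sigma$;
\item $\zeta_3$ equals 1 for $|X|,|Y|\le3/2$ and is supported in $|X|,|Y|<7/4$.
\end{itemize}
The support of $\zeta$ lies in $\Omega$. Its $(X,Y)$ derivatives of order $n=1,\dots,6$ are $O(\kappa h^{-n})$, where on $\mathcal B$
\[
\kappa=\mathbf 1_{\{\text{within $10h$ of a bad cell}\}}+(h/\sigma)\mathbf 1_{\{\sigma\le d\le2\sigma\}}+h,
\qquad \int_{\mathcal B}\kappa^2\lesssim\mathcal G .
\]

Put $w=\zeta w_0$ and $g=Hw=g'+g''$, with $g'=\zeta Hw_0$. The fields $w$ and $g'$ obey the bounds of Eq.~(\ref{w0}) for $w_0$ and $Hw_0$, respectively. In addition, the means of $|\nabla^jw|^4+|\nabla^jDw|^4$ over all cells are bounded. Since $\partial_yw_0=\alpha Dw_0$, the commutator obeys
\begin{equation}
\label{comm}
|\nabla^jg''|\lesssim\delta\kappa\,(1+\bar e^{1/4}),\qquad j\le3 .
\end{equation}

\medskip
\noindent{\it Step 2. A linear system for quadratic quantities.}
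Define
\[
q_1=w_x^2-ww_{xx},\qquad q_2=w_xDw-wDw_x,\qquad q_3=(Dw)^2-wD^2w,\qquad \tau=q_1+\alpha^2q_3 .
\]
These satisfy the exact identities
\begin{align}
\partial_xq_1+\alpha\partial_yq_2&=s_1\equiv gw_x-wg_x,\label{sys1}\\
\partial_xq_2+\alpha\partial_yq_3&=s_2\equiv gDw-wDg,\label{sys2}\\
(1+\tfrac12D)^2\tau+(1+\tfrac14\nabla^2)q_3&=s_3\equiv I[(1+D)w]-2(1+\tfrac12D)^2(wg).\label{sys3}
\end{align}
The third follows from $(w+Dw)^2=(1+\frac12D)^2w^2+\frac12q_3$ and $I[w]=\tau+2wg$.

Let $\mathbf k$ be the wave vector dual to $(x,y)$, let $k=|\mathbf k|$, and put
\[
\mu=\frac{k_2}{2\alpha},\qquad \xi=(k_1,\alpha k_2),\qquad m=\min(1,|\xi|/\delta),\qquad \Pi=\delta(1+|\mu|)+(\delta|\xi|)^{1/2}.
\]
Note that $m\ge\min(1,|\mu|)$. We write $\Phi$ for any function of $\mathbf k$ with $\int\Phi^2\lesssim\mathcal G$, with Plancherel's theorem normalized to $dX\,dY$. The sources obey
\begin{equation}
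\label{sources}
(1+|\mu|)\left(|\hat s_1|+|\widehat{wg}|\right)+|\hat s_2|\le\frac{\Pi\,\Phi}{1+k^2},\qquad m|\hat s_3|\le\Phi .
\end{equation}

To see this, consider first the products that contain $g''$, writing that part of $s_2$ as $2g''Dw-D(wg'')$. By Eq.~(\ref{comm}), each product and its first two derivatives are $O(\delta\kappa(1+\bar e^{1/2}))$. Its transform is therefore at most $\delta\Phi/(1+k^2)$.

For the products that contain $g'$, use variables in which the cells are unit squares. Suppose that $V$ has bounded $L^4$ norm on each cell. H\"older's inequality and the embedding $H^{1/2}\subset L^4$, applied cell by cell, give $\|g'V\|_{H^{-1/2}}\lesssim\|g'\|_{L^2}$. The transform of $g'V$ is thus at most $\delta(1+|\xi|/\delta)^{1/2}\Phi$. By Eq.~(\ref{w0}) the same holds after two more derivatives and, for $s_1$ and $wg$, after one application of $D$. This proves the first bound.

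The second bound follows from three facts:
\[
I[(1+D)w]-\zeta^2=\zeta^2(I[u]-1)+O(\kappa(1+\bar e^{1/2})),\qquad
m|\widehat{\zeta^2}|\le\Phi,\qquad (1+|\mu|)\Pi\lesssim1+k^2 .
\]

We claim that
\begin{equation}
\label{osc}
m\left(|\hat q_1|+|\hat q_2|\right)+|\mu\hat\tau|\le\Phi .
\end{equation}
Absorb a factor $-i$ into $\hat s_1$ and $\hat s_2$, and put $P=(1+i\mu)^2$, $P'=1-k^2/4+\alpha^2P$ and $\Theta=\xi_1\hat s_1-\xi_2\hat s_2$. The determinant of Eqs.~(\ref{sys1})--(\ref{sys3}) is
\[
\Delta=\alpha^2k^2P+(1-k^2/4)k_1^2,
\]
and Cramer's rule gives
\begin{align*}
\Delta\hat q_1&=\xi_2^2\hat s_3+P'\Theta, &
\Delta\hat q_2&=-\xi_1\xi_2\hat s_3+P\xi_2\hat s_1+P'\xi_1\hat s_2,\\
\Delta\hat q_3&=\xi_1^2\hat s_3-P\Theta, &
\Delta\hat\tau&=\alpha^2k^2\hat s_3+(1-k^2/4)\Theta .
\end{align*}
Let $\omega=|k_1|+\alpha|k_2|+k_2^2$. By Eq.~(\ref{sources}), the terms containing $\hat s_1$ or $\hat s_2$ are at most $\omega\Pi\Phi$ in $\Delta\hat q_1$ and $\Delta\hat q_2$, and at most $m\omega\Pi\Phi$ in $\Delta\mu\hat\tau$. Equation~(\ref{osc}) therefore holds wherever
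\begin{equation}
\label{need}
|\xi_2||\xi|+\alpha^2k^2(1+|\mu|)+m\omega\Pi\lesssim|\Delta| .
\end{equation}

For $k^2\le3$, put $B=(1-k^2/4)^{1/2}|k_1|/(\alpha k)$. Then
\[
|\Delta|=\alpha^2k^2\left[1+(\mu+B)^2\right]^{1/2}\left[1+(\mu-B)^2\right]^{1/2}
\gtrsim\alpha^2k^2(1+|\mu|+B)\gtrsim\alpha k\omega ,
\]
which controls the first two terms of Eq.~(\ref{need}). Since $\delta\le\alpha^2$, we have $m\Pi\lesssim\alpha|k_2|+\min(|\xi|,\alpha|\xi|^{1/2})$. If $|k_1|\le100|k_2|(\alpha+|k_2|)$, this is $\lesssim\alpha|k_2|$, and Eq.~(\ref{need}) holds. Otherwise $B\ge2|\mu|$, so that $|\Delta|\gtrsim k_1^2$, while $\omega$ and $m\Pi$ are both $\lesssim|k_1|$. Equation~(\ref{need}) holds again.

For $k^2\ge3$, we have $m=1$, $\Pi\lesssim\alpha k$ and $|\Delta|\ge|{\rm Im}\,\Delta|=\alpha k^2|k_2|$. This gives Eq.~(\ref{need}) when $|k_2|\ge|k_1|$. When $|k_2|<|k_1|$, the formula for $\hat q_3$ gives
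\[
|\xi_2\hat q_3|\le|\hat s_3|+|P\Theta|/k^2\le\Phi .
\]
Equation~(\ref{sys2}) then gives $k|\hat q_2|\le\Phi$, and Eq.~(\ref{sys1}) gives $(1+|\mu|)|\hat q_1|\le\Phi$. Finally $\mu\hat\tau=\mu\hat q_1+\xi_2\hat q_3/2$. This proves Eq.~(\ref{osc}).

\medskip
\noindent{\it Step 3. The rolls have a local slope.}
For a point $\mathbf x$ with $|X|,|Y|\le5/4$, let $B_{\mathbf x}$ be the square of side $h$ centered there. Let $\langle\cdot\rangle$ be the average with a weight $\varphi^2$, where $\varphi$ is a fixed smooth bump scaled to $B_{\mathbf x}$. Put $Q_j=\langle q_j\rangle$, and let $\mathcal E(\mathbf x)$ be the unweighted mean over $B_{\mathbf x}$ of
\[
\bar e+\kappa^2+(D\tau)^2+(q_1-Q_1(\mathbf x))^2+(q_2-Q_2(\mathbf x))^2 .
\]
By Eq.~(\ref{osc}), and by differentiating the weight,
\begin{equation}
\label{Eint}
\int\mathcal E\lesssim\mathcal G,\qquad |\partial_{X,Y}Q_1|+|\partial_{X,Y}Q_2|\lesssim\mathcal E^{1/2}/h .
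\end{equation}
When $D$ or $\partial_x$ falls on the weight, it produces a factor $O(\eta)$. Hence
\begin{equation}
\label{psd}
\mathbf Q\equiv\begin{pmatrix}Q_1&Q_2\\Q_2&Q_3\end{pmatrix}
=2\left\langle(w_x,Dw)\otimes(w_x,Dw)\right\rangle+O(\eta^2),
\end{equation}
and $\mathbf Q$ is bounded. If $d>5\sigma/2$ and $\mathcal E<1$, then $\zeta=1$ on $B_{\mathbf x}$. Averaging Eq.~(\ref{sys3}) thus gives
\begin{equation}
\label{trace}
|Q_1+Q_3-1|\lesssim\mathcal E^{1/2}+\eta\qquad(d>5\sigma/2),
\end{equation}
the case $\mathcal E\ge1$ being trivial.

Let $K\ge2$ be an absolute constant, to be fixed in Step 6, and let $a_0=1/(100K^2)$. At a point with $Q_1\ge a_0$, define the slope $v=Q_2/Q_1$, which is bounded. Holding $v$ fixed, put $p=Dw-vw_x$ on $B_{\mathbf x}$. We claim that
\begin{equation}
\label{slope}
\langle p^2\rangle\lesssim\mathcal E .
\end{equation}

Consider first the points of $B_{\mathbf x}$ where $\bar e\le1$ and $|q_1-Q_1|\le a_0/2$. There $w$, $Dw$ and their derivatives are bounded. Since $q_1=w^2+w_x^2+w(\alpha\partial_yDw-g)$, we have $w^2+w_x^2\ge a_0/4$. Next,
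\begin{align*}
w_xp-wp_x&=(q_2-Q_2)-v(q_1-Q_1),\\
wp+w_xp_x&=\tfrac12D(\tau+wg)-w_yp_y-vw_xg-v(w_yw_{xy}-w_xw_{yy}).
\end{align*}
Substituting $w_y=\alpha(p+vw_x)$ shows that
\[
w_yw_{xy}-w_xw_{yy}=\alpha(w_yp_x-w_xp_y)+\alpha^2v(pw_{xx}-w_xp_x).
\]
We also have $w_y=O(\alpha)$ and $|g|+|Dg|\lesssim\bar e^{1/2}+\kappa$. The identity $(w^2+w_x^2)(p^2+p_x^2)=(w_xp-wp_x)^2+(wp+w_xp_x)^2$ therefore yields
\[
p^2\lesssim\bar e+\kappa^2+(D\tau)^2+(q_1-Q_1)^2+(q_2-Q_2)^2+\alpha^2(p^2+|\nabla p|^2).
\]
At the remaining points this inequality holds because $p^2\lesssim1+\bar e^{1/2}$. Integration by parts, with $Hp=Dg-vg_x$, gives
\[
\langle|\nabla p|^2\rangle\lesssim\langle p^2\rangle+\langle(Hp)^2\rangle+(\delta/\alpha)^2\lesssim\langle p^2\rangle+\mathcal E+(\delta/\alpha)^2 .
\]
Since $\delta^2\le\mathcal E$ and $\alpha\to0$, Eq.~(\ref{slope}) follows.

The bounded quantity $T=Q_3-Q_2^2/Q_1$ equals $\langle2p^2-(D-v\partial_x)(wp)\rangle$. Hence
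\begin{equation}
\label{T}
|T|\lesssim\mathcal E^{1/2},\qquad |\langle gp\rangle|\lesssim\delta\mathcal E,\qquad \alpha^{-2}|\langle wg\rangle|\lesssim\mathcal E^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 4. Burgers' equation.}
We average Eqs.~(\ref{sys1}) and~(\ref{sys2}) and subtract $v$ times the first from the second. This gives
\begin{equation}
\label{burgers}
Q_1(v_X+vv_Y)=\frac{2\langle gp\rangle}{\delta h}-\partial_Y\left(T+\alpha^{-2}\langle wg\rangle\right)+v\,\partial_X\langle wg\rangle .
\end{equation}
For a function $\Xi(v)$, the vector $(\Xi-v\Xi',\Xi')$ has curl $\Xi''\,(v_X+vv_Y)$ in the $(X,Y)$ plane. Let $\mathbf N_\infty(v)$ be this complex vector for $\Xi=-1/(v+i)$. Let $\mathbf N_K(v)$ be the vector obtained when $\Xi$ is multiplied by a cutoff that equals 1 for $|v|\le K$ and 0 for $|v|\ge2K$. Then $\mathbf N_K=O(1/K)$ for $|v|\ge K$. Finally put
\[
\mathbf N=\vartheta(Q_1)\,\mathbf N_K(v),
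\]
where $\vartheta$ rises smoothly from 0 at $a_0$ to 1 at $2a_0$.

If $a_0\le Q_1\le2a_0$ and $|v|\le2K$, then $Q_1+Q_3\le0.1+|T|$. By Eqs.~(\ref{trace}) and~(\ref{T}), this forces $\mathcal E\gtrsim1$. The term in ${\rm curl}\,\mathbf N$ that contains $\vartheta'$ is therefore $O(\mathcal E/h)$. In the other term we insert Eq.~(\ref{burgers}) and move the derivatives outside, using Eqs.~(\ref{Eint}) and~(\ref{T}). For $d>5\sigma/2$ we obtain
\begin{equation}
\label{curl}
{\rm curl}\,\mathbf N=\mathcal R+{\rm div}\,\mathbf Z,\qquad |\mathcal R|\lesssim\mathcal E/h,\qquad|\mathbf Z|\lesssim\mathcal E^{1/2}.
\end{equation}
In particular $\int|\mathcal R|\lesssim\eta^{1/2}\to0$.

\medskip
\noindent{\it Step 5. The rolls are normal to the wall.}
Let $\mathbf Q^0$ be formed from $w_0$ as $\mathbf Q$ was from $w$, and let $\bar e_{\mathbf x}$ be the mean of $\bar e$ over $B_{\mathbf x}$. The matrix $\mathbf Q^0$ vanishes for $d<-Ch$. By Eqs.~(\ref{w0}), (\ref{sys1}) and~(\ref{sys2}),
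\[
|\mathbf Q^0|\lesssim1+\bar e_{\mathbf x}^{1/2},\qquad
|{\rm div}\,\mathbf Q^0|\lesssim h^{-1}\left(\bar e_{\mathbf x}^{1/2}+\bar e_{\mathbf x}\right).
\]
Let $\chi=\chi(d/\sigma)$ increase from 0 at $d=3\sigma$ to 1 at $d=4\sigma$, and let $\mathbf n=(-\gamma',1)$. Let $\varrho(X)\ge0$ equal 1 for $|X|\le1$ and vanish for $|X|\ge5/4$. Testing ${\rm div}\,\mathbf Q^0$ against $\varrho\,(1-\chi)\mathbf n$ gives
\[
\Big|\frac1\sigma\int\varrho\,\chi'\,\mathbf n\cdot\mathbf Q^0\mathbf n\Big|\lesssim\sigma+\frac{(\eta h\sigma)^{1/2}}h+\eta\to0 .
\]
Equation~(\ref{psd}) holds for $\mathbf Q^0$ and $w_0$, with error $O(\eta^2(1+\bar e_{\mathbf x}^{1/2}))$. Thus $\mathbf n\cdot\mathbf Q^0\mathbf n\to0$ in the mean for the finite measure $\sigma^{-1}\chi'\,dX\,dY$ on $|X|<1$. So does $\mathcal E$, because $\mathcal G/\sigma=\eta$.

Outside a set of vanishing measure, then, $\mathbf Q=\mathbf Q^0$. By Eq.~(\ref{trace}), this matrix is within $o(1)$ of a nonnegative matrix of unit trace that annihilates $\mathbf n$. Hence $Q_1=(1+X^2)^{-1}+o(1)$ and $v=X+o(1)$, and so
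\begin{equation}
\label{bc}
\frac1\sigma\int_{|X|<1}\chi'\,|\mathbf N-\mathbf N_\infty(X)|\to0 .
\end{equation}

\medskip
\noindent{\it Step 6. The contradiction.}
No real line through a point inside a parabola is tangent to it, but two complex lines are. Above the parabola $Y=X^2/2$, put
\[
t=(2Y-X^2)^{1/2},\qquad v_*=X+it,\qquad \mathbf N_*=\mathbf N_\infty(v_*).
\]
Since $\partial_Xv_*+v_*\partial_Yv_*=0$, the field $\mathbf N_*$ has zero curl. On the square $|X|,|Y|<1$, define the bounded field
\[
\mathbf M=\chi\,(\mathbf N-\mathbf N_*),
\]
extended by zero where $\chi=0$. By Eqs.~(\ref{curl}) and~(\ref{bc}), and since $\sigma^{-1}\int\chi'|\mathbf Z|\lesssim(\mathcal G/\sigma)^{1/2}$, its curl tends to zero in $L^1+H^{-1}$.

Murat's lemma states that the curls of such a bounded sequence are precompact in $H^{-1}_{\rm loc}$. The div-curl lemma then states that the Jacobian $J(\mathbf M)={\rm Im}(\overline{M_X}M_Y)$ converges, as a distribution, to the Jacobian of the weak limit~\cite{Murat,Tartar}. Along a subsequence, this weak limit is the gradient of a Lipschitz map $\Lambda$ from the square to $\mathbb C$. The map $\Lambda$ is constant below the parabola.

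With $z=(v-i)/(v+i)$, the components of $\mathbf N_\infty$ satisfy $N_X-iN_Y=i(1-z)$ and $N_X+iN_Y=i(1-z^2)/2$. For real $v$ we have $|z|=1$, whereas $1-|z_*|^2\gtrsim t$. The vector $\mathbf M=\mathbf N_\infty(v)-\mathbf N_*$ therefore obeys
\[
|\mathbf M|^2\le|z-z_*|^2,\qquad
J(\mathbf M)=\tfrac1{16}|z-z_*|^2\left[2(1-|z_*|^2)+|z-z_*|^2\right],
\]
and so
\begin{equation}
\label{distortion}
J(\mathbf M)\gtrsim t\,|\mathbf M|^2+t^4 .
\end{equation}
The value $\mathbf N=0$ corresponds to $z=1$. There $J$ is bounded below by a positive constant, because $|1-z_*|=2/|v_*+i|\gtrsim1$. We fix $K$ so large that this remains true whenever $\mathbf N=O(1/K)$. Then Eq.~(\ref{distortion}) holds at every point with $\chi=1$, except where $a_0<Q_1<2a_0$ and $|v|<K$. By Step 4, that set has vanishing area.

Weak continuity of $J$ and weak lower semicontinuity of the norm carry Eq.~(\ref{distortion}) over to the gradient of $\Lambda$ above the parabola. Thus $\Lambda$ is not constant, and its distortion $|\partial_{X,Y}\Lambda|^2/J$ is $\lesssim1/t$, which is integrable. Iwaniec and \v Sver\'ak~\cite{IS} proved that a planar $W^{1,2}$ map with $|\partial\Lambda|^2\le\mathcal KJ$ and $\mathcal K\in L^1$ is either constant or open and discrete. Our map is neither, since it is constant on an open set. This proves the cap estimate. \hfill$\square$

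\section{Results and Discussion}
\label{results}

\subsection{Overview}

Our main result concerns the quantity
\[
\mathcal S=\min\left(\ell^2,\ \ell/\delta+r_2/\delta^{1/2}\right).
\]

\medskip
\noindent{\bf Theorem.} {\it There are absolute constants $c,C,\delta_0>0$ such that, for all $0<\delta\le\delta_0$, $r_1\ge0$ and $r_2\ge r_1+20$,}
\begin{equation}
\label{theorem}
c\,\mathcal S-C\delta^2\ell^2\le\min F\le C\,\mathcal S .
\end{equation}

Multiplying by $4\epsilon^2/3$ returns us to $\mathcal L$. The first entry of $\mathcal S$ is the order of the excess energy of the conducting state $\psi=0$. When $\delta W\gtrsim1$ the second entry applies, and we obtain Eq.~(\ref{law}).

The term $\delta^2\ell^2$ has the size of the third-harmonic correction to the energy of ideal rolls. It is negligible when $\ell\ll\epsilon^{-3/2}$, that is, in cells up to $1/\epsilon$ coherence lengths across. In this range the two bounds match.

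\subsection{Optimal Patterns}

We first prove the upper bound. Since $F[0]=\pi\ell^2/4$, only the second entry of $\mathcal S$ needs attention. Put
\[
\beta=\ell/r_2+\delta^{1/2},\qquad b=\beta/\delta,
\]
so that this entry equals $r_2b$. If $2b\ge W$, then $\ell^2\lesssim r_2b$ and $u=0$ suffices. We therefore assume $2b<W$, which implies $\delta\ell>2$.

Let $\mathbf n$ be a constant unit vector, and let $0\le a\le1$ vanish with its gradient at the edge of a domain. For $u=a\cos(\mathbf n\cdot\mathbf x)$, we integrate the oscillating terms by parts along $\mathbf n$. The domain then contributes to $F$ at most a constant times
\begin{equation}
\label{trial}
\int\left\{\delta^{-2}\left[(\nabla^2a)^2+(\mathbf n\cdot\nabla a)^2\right]+(1-a^2)^2+|\mathbf n\cdot\nabla a|\right\}.
\end{equation}
If $r_1\le r_2/2$, then $\beta\asymp1$. We take a single domain of straight rolls, with $a(r)$ rising to 1 over a distance $b$ from each wall. The integrand is bounded in these layers and zero elsewhere, so $F\lesssim r_2b$.

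\medskip
\noindent{\it Radial grain boundaries.}
If $r_1>r_2/2$, we divide the annulus into
\begin{equation}
\label{N}
N=\lceil r_2/\ell\rceil\asymp(r_2/W)^{1/2}
\end{equation}
equal sectors. Each is filled with straight rolls parallel to its midline. The amplitude is a product of a radial and an angular factor. It rises over a distance $b$ from the walls and over an angle $1/(\delta r_2)$ from the radial edges. These layers fit because $2b<W$ and $\delta\ell>2$.

At the walls $|\mathbf n\cdot\hat{\mathbf r}|\le\pi/N\lesssim\beta$. Hence $\mathbf n\cdot\nabla a$ and $\nabla^2a$ are $O(\delta)$ everywhere. The integrand of Eq.~(\ref{trial}) is again bounded in the layers, and
\[
F\lesssim r_2b+NW/\delta\lesssim r_2b .
\]
This proves the upper bound. The choice in Eq.~(\ref{N}) balances the cost $NW/\delta$ of the grain boundaries against the cost $r_2/(N\delta)$ of the residual tilt at the walls.

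\medskip
\noindent{\it A spiral without defects.}
The same energy can be reached with no defects at all. We use the familiar fact that the involutes of a curve are equally spaced, which has been applied to smectic layers in Ref.~\cite{Kamien}. For $r_1>r_2/2$, let $m$ be the integer part of $(r_1^2-\beta^2r_2^2/16)^{1/2}$, and put
\[
t=(r^2-m^2)^{1/2},\qquad \Psi=m\theta+\int_m^r t\,\frac{dr}r,\qquad u=a(r)\cos\Psi .
\]
Then $|\nabla\Psi|=1$, $\nabla^2\Psi=1/t$, and $t\asymp\beta r_2$ throughout the annulus. The angular integrals can be done exactly:
\[
F=\pi\int_{r_1}^{r_2}\left\{\delta^{-2}\left[\Big(a''+\frac{a'}r\Big)^2+\Big(\frac{2ta'}r+\frac at\Big)^2\right]+\tfrac12(1-a^2)^2\right\}r\,dr .
\]
With wall layers of thickness $b$, the bending term $a/t$ contributes $O(\delta^{-2})$, which is $\lesssim\ell/\delta$. The other terms contribute $O(r_2b)$. This $m$-armed spiral therefore also attains the upper bound.

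\subsection{The Lower Bound}

We now apply Section~\ref{methods} to the smoothed minimizer. Let $\eta$ be the constant of the cap estimate, and put
\[
\alpha=\min\left(\eta,(W/2R)^{1/2}\right),\qquad
\delta'=\max\left(\delta,\frac1{\eta\alpha R}\right),\qquad h'=\frac1{\delta'\alpha R}\le\eta .
\]
Then $\alpha R\asymp\ell$, $\alpha^2R\asymp W$, and
\[
h'\ell^2\asymp\mathcal S_1\equiv\min(\ell^2,\ell/\delta).
\]
Replacing $\delta$ by $\delta'$ in Eq.~(\ref{edef}) can only decrease $e$. There are three cases.

\begin{enumerate}
\item If $\delta'\le\eta\alpha^2$ and $\delta'^2\le\eta h'$, the cap estimate applies with $\delta'$. The part of $\mathcal B$ inside the circle subtends an angle less than $6\alpha$, so there are $\gtrsim1/\alpha$ disjoint rotated copies of it. Summing Eq.~(\ref{cap}) over them gives $\int e\gtrsim\alpha R/\delta'\asymp\mathcal S_1$.

\item If $\delta'\le\eta\alpha^2$ and $\delta'^2>\eta h'$, then $h'<\eta$. Hence $\delta'=\delta$ and $\mathcal S_1\lesssim\delta^2\ell^2$.

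\item If $\delta'>\eta\alpha^2$, then either $\alpha^2\lesssim\delta$ or $\alpha^3R\lesssim1$. In the first event, $\mathcal S_1\lesssim\alpha R/\delta\lesssim R\delta^{-1/2}$. In the second, $\mathcal S_1\lesssim(RW\cdot\alpha R/\delta)^{1/2}\lesssim R\delta^{-1/2}$. Since also $\mathcal S_1\lesssim RW$, Eq.~(\ref{wall}) gives $\int e\gtrsim\mathcal S_1$.
\end{enumerate}

Finally, $\mathcal S\lesssim\mathcal S_1+R\min(W,\delta^{-1/2})$. The three cases and Eq.~(\ref{wall}) therefore give $\mathcal S\lesssim\int e+\delta^2\ell^2$. With Eq.~(\ref{coercive}), this proves the theorem. \hfill$\square$

\subsection{Comparison With Earlier Predictions}

Suppose that $\epsilon^{1/2}W\gtrsim1$ and $\ell\ll\epsilon^{-3/2}$. The table compares the minimal excess energy with the amplitude-equation estimates for Cross's two textures that were quoted in Section~\ref{intro}.
\begin{center}
\begin{tabular}{lcc}
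\hline
Range & \quad Better of Cross's textures\quad & Minimum\\
\hline
$W/r_2\lesssim\epsilon^{1/2}$ & $\epsilon^{7/4}r_2$ & $\epsilon^{7/4}r_2$\\
$\epsilon^{1/2}\ll W/r_2\lesssim\epsilon^{1/4}$ & $\epsilon^{5/4}W$ & $\epsilon^{3/2}(r_2W)^{1/2}$\\
$\epsilon^{1/4}\lesssim W/r_2\ll1$ & $\epsilon^{3/2}r_2$ & $\epsilon^{3/2}(r_2W)^{1/2}$\\
$W/r_2\asymp1$ & $\epsilon^{3/2}r_2$ & $\epsilon^{3/2}r_2$\\
\hline
\end{tabular}
\end{center}
Cross's textures have the optimal order at the two ends. In particular, no arrangement of foci or defects in a disc can reduce the excess energy of straight rolls by more than a constant factor. In between, both textures are beaten. The gain is largest at the crossover of Eq.~(\ref{cross}), where it is a factor $\epsilon^{-1/8}$.

The two textures can also be excluded from the shape of the minimizer. By Eqs.~(\ref{coercive0}) and~(\ref{theorem}), $\|Hu_0\|^2\lesssim\delta^2\mathcal S$. We apply Eq.~(\ref{carleman}) to $u_0$ with $R$ replaced by $r_2$. The mean of $(\partial_ru_0)^2$ over an outer layer of thickness $b\le r_2/2$ is then
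\[
\lesssim\delta b\,\left(\ell/r_2+\delta^{1/2}\right).
\]
Over any fixed number of coherence lengths $1/\delta$, this tends to zero as $\delta$ and $W/r_2$ do. For straight rolls it is of order one.

Likewise, by Eq.~(\ref{coercive}), the intensity $I$ falls below $1/2$ only on an area $\lesssim\mathcal S$. An array of $W$ separate dislocations, each with the usual core area $\epsilon^{-3/4}$~\cite{SZ}, would occupy a much larger area as soon as $W/r_2\gg\epsilon^{1/2}$.

These results give an energetic reason for the state reported by Sensoy and Greenside. They also predict how it should change with the cell: in the intermediate range, the number of radial grain boundaries that balances the two costs grows as $(r_2/W)^{1/2}$. The simulations of Ref.~\cite{SG} used $\epsilon\ge0.1$, where the ranges in the table are not separated. They neither test nor contradict the exponents.

\section{Conclusions}
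\label{conclusions}

We have determined the order of the minimal excess energy of the Swift-Hohenberg functional near onset in an annulus or a disc, uniformly in the ratio of the radii. The lower bound applies to every field that satisfies the boundary conditions. It comes from two local costs. A wall costs at least $\epsilon^{7/4}$ per unit length, and a cap of the outer wall, within the range of the cap estimate, costs at least $\epsilon^{3/2}$ times its depth. Equally spaced radial grain boundaries attain the sum, as does an involute spiral. For $\epsilon^{1/2}\ll W/r_2\ll1$, neither straight rolls nor a dislocation array can be the ground state.

The theorem does not give the prefactor of the energy or an explicit value of $\delta_0$, and it does not identify the minimizer. The conjecture of Sensoy and Greenside that a symmetric arrangement of defects is optimal is thus confirmed only up to a constant factor in the excess energy, and the spiral shows that defects are not needed at that accuracy. Deciding between the two states will require the exact energies of grain boundaries and of oblique wall layers, which may contain a second set of rolls~\cite{ZPP}.

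Spiral initial conditions were not among those tried in Ref.~\cite{SG}. It would be of interest to prepare them in a simulation, or in a convection experiment at large Prandtl number, in a long and narrow annulus close to onset.

\end{document}
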